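\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\Ent}{\operatorname{Ent}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\hr}{\mathcal{H}}
\newcommand{\orb}{\mathcal{S}}
\newcommand{\br}{\bar\rho}
\newcommand{\rg}{\rho_{\mathrm{gmc}}}

\begin{document}

\title{Dynamical typicality beyond commuting observables:\\ arbitrary spectra and a sharp cube-root threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the pure or mixed states of a $D$-dimensional quantum system that have a given spectrum and reproduce, within a tolerance $\delta$, the preset statistics of several observables. These observables need not commute. We prove that all but an exponentially small fraction of the states give nearly the same expectation value for any further observable at any later time. The only assumption is that an associated maximum-entropy state has a large enough effective dimension $d$. Up to logarithms, the condition is $d\gg(D/\delta^2)^{1/3}$ for pure states, and $d\gg(D/\delta)^{2/3}$ suffices for every spectrum. The first threshold is sharp. Below it, five observables can split the admissible states into two equally large families with macroscopically different expectation values, which is impossible for the exact statistics of commuting observables.
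\end{abstract}

\section{Introduction and Overview}

Does the reproducibility of an experiment depend on whether the observables that characterize its preparation commute? Dynamical typicality, introduced by Bartsch and Gemmer \cite{BG}, is the statement that most initial states sharing a few expectation values also share their later ones. Balz, Richter, Gemmer, Steinigeweg, and Reimann \cite{Balz} proved it for pure and mixed states with preset outcome probabilities $p_j$ on the joint eigenspaces, of dimensions $d_j$, of commuting observables. They bounded the variance of any later expectation value by $5\max_j(p_j/d_j)$ times the squared measurement range. Their proof randomizes the state by unitaries that commute with all the preset observables. For generic non-commuting observables, the only such unitaries are global phases.

Here we remove the commutativity assumption, keep both pure and mixed states, and obtain exponential instead of Chebyshev bounds. We also show that the criterion for typicality changes. In the commuting case any large effective dimension suffices. In general, it must exceed the cube root of the dimension of the manifold of states, and for pure states we show that this exponent is optimal.

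The closest earlier results concern pure states. M\"uller, Gross, and Eisert \cite{MGE} proved exponential concentration for one fixed expectation value, and Reimann \cite{Rei18} studied the dynamical typicality of that ensemble. Reimann and Gemmer \cite{RG} admit several observables. They construct Gaussian ensembles that imitate a density operator of low purity and relate them to the ensemble with strictly fixed expectation values. Our counterexample shows that low purity alone does not make the latter ensemble typical. Teufel, Tumulka, and Vogel \cite{TTV} proved exponential concentration for GAP measures, which are built from a prescribed density operator and not by conditioning the uniform measure. Maximum-entropy ensembles of mixed states are treated in \cite{LMV} from an algorithmic point of view, and in \cite{SWM} for induced measures. Volumes of sets of pure states with several fixed expectation values are computed for special cases in \cite{VVBM}. To our knowledge, neither a typicality theorem for non-commuting constraints and arbitrary spectra nor the cube-root threshold has appeared before.

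\section{General Framework}

Let $\hr$ have dimension $D\ge2$. Let $A_1,\dots,A_K$ be arbitrary Hermitian operators with $\|A_k\|\le1$, and put
\begin{equation}
x(\rho):=(\tr\rho A_1,\dots,\tr\rho A_K)\in\mathbb R^K .
\end{equation}
To preset the full statistics of several incompatible measurements, one takes for the $A_k$ all their projectors or POVM elements.

Fix any density operator $\rho_0\neq1/D$, with eigenvalues $r_1\ge\dots\ge r_D$, and let $a:=x(\rho_0)$ be the preset values. The states with this spectrum form the orbit $\orb=\{U\rho_0U^\dagger\}$, which carries a unique unitarily invariant probability measure $\mu$. Its complex dimension is
\begin{equation}
n:=\#\{i<j:\ r_i\ne r_j\},\qquad D-1\le n<D^2/2,
\end{equation}
and $n=D-1$ for pure states. For a tolerance $\delta>0$, the admissible initial states and their uniform distribution are
\begin{equation}
W_\delta:=\{\rho\in\orb:\ |x(\rho)-a|\le\delta\},\qquad
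\mu_\delta:=\mu(\,\cdot\,|\,W_\delta),
\end{equation}
where $|\cdot|$ is the Euclidean norm.

The dynamics enters through the Heisenberg picture. For an observable $O$ and the propagator $\mathcal U_t$ of any, possibly time-dependent, Hamiltonian, the expectation value at time $t$ is $\tr\rho B$ with $B=\mathcal U_t^\dagger O\,\mathcal U_t$. We therefore consider an arbitrary Hermitian $B$. We write $\Delta>0$ for the difference between its largest and smallest eigenvalue, which does not depend on $t$.

To describe the typical value we use, for Hermitian $\Lambda$, the ensemble
\begin{equation}
\nu_\Lambda(d\rho):=e^{\tr\rho\Lambda-F(\Lambda)}\mu(d\rho),\qquad
F(\Lambda):=\ln\int e^{\tr\rho\Lambda}\mu(d\rho).
\end{equation}
Its mean state is denoted by $\br$ and has eigenvalues $m_1\ge m_2\ge\dots\ge m_D$. Among all distributions on $\orb$ whose \emph{average} statistics lies within $\delta$ of $a$, exactly one has the smallest relative entropy with respect to $\mu$. As recalled in the Appendix, it is $\nu_\Lambda$ with $\Lambda=\lambda\cdot A:=\sum_k\lambda_kA_k$, where $\lambda$ minimizes the convex function
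\begin{equation}\label{dual}
G(\lambda):=F(\lambda\cdot A)-\lambda\cdot a+\delta|\lambda| .
\end{equation}
We call this ensemble $\nu^\delta$ and its mean $\br^{\,\delta}$ the maximum-entropy state.

\section{Main Idea and Result}

We first show that every $\nu_\Lambda$ is concentrated, and then transfer this property to $\mu_\delta$. The transfer needs a lower bound on the probability that $x(\rho)$ lies very close to its mean. For commuting observables this would follow from log-concavity, but for non-commuting ones the distribution of $x(\rho)$ can have a hole at its mean. The key step is to prove that such a hole is never much wider than $\sqrt{m_1m_2}$. In a flat ensemble of effective dimension $d$, this width is $1/d$, far below the fluctuation scale $1/\sqrt d$. Getting across the hole costs an entropy of order $n/(d\delta)^2$, while a macroscopic fluctuation costs an entropy of order $d$. Comparing the two gives the cube root.

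\medskip\noindent
\textbf{Result 1 (maximum-entropy ensembles).}
\emph{Let $v:=m_1m_2+\sum_{i\ge2}m_i^2$, so that $v\le\min(m_2,\tr\br^{\,2})$. For every spectrum, every $\Lambda$ and $B$, and every $\varepsilon>0$,}
\begin{align}
\Var_{\nu_\Lambda}(\tr\rho B)&\le\tfrac54\,v\Delta^2,\label{var}\\
\nu_\Lambda\big(|\tr(\rho-\br)B|>\varepsilon\Delta\big)&\le
2\exp\Big[-\min\Big(\frac{\varepsilon^2}{12v},\frac{\varepsilon}{4m_2}\Big)\Big].\label{tail}
\end{align}
\emph{For pure states and every $\Lambda$, some $B$ has variance at least $v\Delta^2/20$.}

\medskip\noindent
\textbf{Result 2 (all admissible states).}
\emph{Let $\alpha\ge\beta\ge1/D$ be such that $\br^{\,\delta'}$ has $m_1\le\alpha$ and $m_2\le\beta$ for all $\delta'\in[\delta/2,\delta]$. Then, for every $B$ and every $0<\varepsilon\le1$,}
\begin{equation}\label{main}
\mu_\delta\big(|\tr(\rho-\br^{\,\delta})B|>\varepsilon\Delta\big)\le
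\exp\Big[20K\ln D+2^{26}K^5\ln^2\!D\;\frac{n\alpha\beta}{\delta^2}-\frac{\varepsilon^2}{48\beta}\Big].
\end{equation}

\medskip\noindent
\textbf{Result 3 (sharpness).}
\emph{There is a constant $C$ with the following property. For all even $d\ge202$ and all $D\ge2d$, there are five observables, a pure state $\rho_0$, and a $B$ with $\Delta=2$ such that, for every $0<\delta\le1/4$, one may take $\alpha=\beta=1/d$ in Result 2, and}
\begin{equation}\label{counter}
\mu_\delta\Big(\tr\rho B>\frac3{16}\Big)=\mu_\delta\Big(\tr\rho B<-\frac3{16}\Big)
\ge\frac12-\exp\Big[Cd-\frac{D}{32\,\delta^2d^2}\Big].
\end{equation}

Inequality \eqref{main} is our main result. All proofs are given in the Appendix. We have not tried to optimize the numerical constants.

\section{Discussion}

The last term in the exponent of \eqref{main} dominates as soon as
\begin{equation}\label{crit}
\beta K\ln D\ll\varepsilon^2,\qquad n\alpha\beta^2K^5\ln^2\!D\ll\delta^2\varepsilon^2 .
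\end{equation}
The fraction of untypical initial states is then at most $\exp[-\varepsilon^2/(96\beta)]$. Take $\alpha=\beta=1/d$ and fix $K$ and $\varepsilon$. Up to logarithms, \eqref{crit} becomes
\begin{equation}\label{thr}
d^3\gg n/\delta^2 .
\end{equation}
At fixed tolerance, it is thus enough that the min-entropy $\ln d$ exceeds one third of $\ln D$ by a fixed fraction of $\ln D$. For arbitrary spectra, two thirds take the place of one third. Since $K$ enters polynomially, a small power of $D$ constraints is also allowed.

For pure states, \eqref{counter} shows that typicality can fail once $d^3\le cD/\delta^2$ with a small constant $c$. Hence \eqref{thr} is sharp in $d$, $D$, and $\delta$ simultaneously, up to logarithms. At the extreme $d\sim D$, tolerances of order $\ln D/D$ are admissible in general, while tolerances $c/D$ are not. Some tolerance is therefore indispensable. Indeed, four of the observables in the example are traceless operators on a $d$-dimensional space. Fixing them exactly at their equilibrium value zero leaves only pure states with $\tr\rho B=\pm1/2$, although the maximum-entropy state is maximally mixed.

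The typicality extends to whole trajectories. If $\|H(t)\|\le E$, the time derivative of $\tr(\rho-\br^{\,\delta})\,\mathcal U_t^\dagger O\,\mathcal U_t$ is at most $2E\Delta/\hbar$ in modulus. A union bound over a grid of spacing $\hbar\varepsilon/2E$ shows that the deviation stays below $2\varepsilon\Delta$ for \emph{all} $t\in[0,T]$, except with a probability of at most $1+2ET/\hbar\varepsilon$ times the bound \eqref{main}. Thus $ET/\hbar$ may be exponentially large in $1/\beta$.

Only $m_2$, and not $m_1$, has to be small. A macroscopic population of one level, as in eigenstate condensation \cite{WWB}, is covered by taking $\alpha=1$ in \eqref{crit}.

The state $\br^{\,\delta}$ commutes with every unitary that commutes with $\Lambda$, so it is a function of $\Lambda$. Suppose that the real span of $1,A_1,\dots,A_K$ is closed under squaring, as for complete tomography of a subsystem. Then $\br^{\,\delta}$ lies in this span and is determined by its statistics, which is within $\delta$ of $a$ for every spectrum. For mutually orthogonal projectors $P_j$ with sum $1$, one recovers, up to the tolerance, the state $\rg=\sum_jp_jP_j/d_j$ of \cite{Balz}. For general observables, we do not claim that the typical value is independent of the spectrum.

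For commuting observables with exactly preset statistics, the theorem of \cite{Balz} needs no relation between $d$ and $D$, so it is not a special case of \eqref{main}. It can be strengthened separately, by standard tools. For any $\rho$ with $\tr\rho P_j=p_j$, and $U$ a direct sum of independent Haar unitaries on the ranges of the $P_j$,
\begin{equation}\label{comm}
\Prob\big(|\tr(U\rho U^\dagger-\rg)B|>\varepsilon\Delta\big)\le
2\exp\Big[-\min\Big(\frac{\varepsilon^2}{48\tr\rg^2},\frac{\varepsilon}{24\|\rg\|}\Big)\Big].
\end{equation}
This replaces the bound $5\|\rg\|/\varepsilon^2$ of \cite{Balz} by an exponential one. It also replaces the variance scale $\|\rg\|=\max_jp_j/d_j$ by the smaller purity $\sum_jp_j^2/d_j$.

We have proved sharpness only for pure states with $\alpha=\beta$. The optimal power of $K$, and the optimal thresholds for mixed and for condensed ensembles, remain open.

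\section*{Verifying the criterion}

The numbers $\alpha$ and $\beta$ depend on the model. We bound them in two situations.

\emph{Preparation of a subsystem.} Let $\hr=\hr_S\otimes\hr_E$ with $\dim\hr_E=d$, and let all $A_k$ act on $\hr_S$. Then $\nu^\delta$ is invariant under the unitaries of $\hr_E$, so that $\alpha=\beta=1/d$ is admissible for all $a$, all $\delta$, and all spectra. For a large system of qubits and fixed $K,\delta,\varepsilon$, typicality holds for pure states if $S$ contains a fraction less than $2/3$ of the qubits. It holds for all spectra if the fraction is less than $1/3$. The observable $B$ may act on the whole system.

\emph{Pure states without any symmetry.} Suppose that $\tr A_k=0$, that $\tr(\lambda\cdot A)^2\ge gD|\lambda|^2$ for all $\lambda$, and that $|a|<g/(64\sqrt K)$. Distinct non-identity Pauli strings, for example, have $g=1$. We claim that $\alpha=\beta=2/D$ is admissible for every $\delta$.

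Let $\Lambda=\lambda\cdot A$ have eigenvalues $\ell_i$, and let $|\lambda|\le D/(4\sqrt K)$, so that $\|\Lambda\|\le D/4$. Comparing with $\Lambda=0$ in \eqref{lip} below gives $2/(3D)\le m_i\le2/D$. The mean state for $V\Lambda V^\dagger$ is $V\br V^\dagger$. Differentiating this identity at $V=1$ gives $m_i-m_j=(\ell_i-\ell_j)\E|\rho_{ij}|^2$. For pure states $|\rho_{ij}|^2=\rho_{ii}\rho_{jj}$, so $\E|\rho_{ij}|^2\ge1/(8D^2)$ by \eqref{mom} below. Therefore
\[
\tr\br\Lambda=\frac1D\sum_{i<j}(\ell_i-\ell_j)(m_i-m_j)\ge\frac{\tr\Lambda^2}{8D^2}.
\]
Integrating along the ray from $0$ to $\Lambda$ yields $F(\Lambda)\ge g|\lambda|^2/(16D)$. Thus $G>0=G(0)$ on the sphere $|\lambda|=D/(4\sqrt K)$. By convexity the minimizer of $G$ lies inside this sphere, which proves the claim. For fixed $K$ and $\varepsilon$, typicality follows for all $\delta\gg\ln D/D$.

\section*{Appendix}

Expectations refer to $\nu_\Lambda$ unless stated otherwise, and $\KL$ denotes relative entropy.

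\subsection*{Preliminaries}

Choose an orthonormal basis $|i\rangle$ in which $\Lambda$ is diagonal, and put $\xi_i:=\rho_{ii}$. The measure $\nu_\Lambda$ is invariant under conjugation by diagonal unitaries. Hence $\br$ is diagonal, with entries $m_i=\E\xi_i>0$. We use four known facts.

\begin{enumerate}
\item[(F1)] Under $\mu$, the eigenvalues of the upper left $k\times k$ corners of $\rho$, $k=1,\dots,D-1$, are uniformly distributed on the Gelfand--Tsetlin polytope. This is the polytope defined by their interlacing inequalities. If the spectrum is degenerate, uniformity refers to its affine hull \cite{Bar,LMV}.
\item[(F2)] If a probability density on $\mathbb R^N$ satisfies $f(y\vee y')f(y\wedge y')\ge f(y)f(y')$, then increasing functions have non-negative covariance. This is the FKG inequality \cite{KR}.
\item[(F3)] If $\xi\ge0$ is log-concave with mean $m$ and $Z$ is a standard exponential variable, then $\E f(\xi)\le\E f(mZ)$ for all convex $f$ \cite{BP}.
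\item[(F4)] A log-concave density $f$ on $\mathbb R^k$ with mean zero satisfies $f(0)\ge e^{-k}\sup f$ \cite{Fra}.
\end{enumerate}

Each $\xi_k$ is the difference of the traces of two successive corners. It is therefore an affine function on the polytope, and so is $\tr\rho\Lambda$. Under $\nu_\Lambda$ the polytope thus carries an exponential density, and every affine image of the vector $\xi$ is log-concave.

For a simple spectrum, the polytope is closed under coordinatewise maxima and minima, so (F2) applies. Both $\xi_1$ and $1-\xi_D$ are traces of corners, and hence are increasing functions. It follows that $\Cov(\xi_1,\xi_D)\le0$. By reordering the basis, and by continuity in the spectrum,
\begin{equation}\label{neg}
c_{ij}:=-\Cov(\xi_i,\xi_j)\ge0\qquad(i\ne j)
\end{equation}
for all spectra. Now use $\sum_j\xi_j=1$, apply (F3) to the square and to $-\ln$, and use Jensen's inequality. With Euler's constant $\gamma$, we get
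\begin{equation}\label{mom}
\sum_{j\ne i}c_{ij}=\Var\xi_i\le m_i^2,\qquad
\E\xi_i\xi_j\ge e^{\E\ln\xi_i+\E\ln\xi_j}\ge e^{-2\gamma}m_im_j\ge0.3\,m_im_j .
\end{equation}

The $i$th largest eigenvalue of the $k\times k$ corner lies between $r_{i+D-k}$ and $r_i$. Hence the polytope has dimension $n'\le n$. Let $f$ be $\tr\rho\Lambda$ minus its maximum on the polytope. Dilating the polytope about a maximizer shows that $\tau^{n'}\int e^{\tau f}$ is non-decreasing in $\tau>0$. Its logarithmic derivative at $\tau=1$ gives an estimate familiar from simulated annealing \cite{KV}:
\begin{equation}\label{gap}
\max_{\rho\in\orb}\tr\rho\Lambda-\tr\br\Lambda\le n .
\end{equation}

We turn to \eqref{dual}. Since $F(\lambda\cdot A)\ge\ln\mu(W_{\delta/2})+\lambda\cdot a-\delta|\lambda|/2$, the function $G$ has a minimizer. With $u:=a-x(\br)$, the conditions for a minimum are
\begin{equation}\label{kkt}
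|u|\le\delta,\qquad u=\delta\lambda/|\lambda|\ \text{ if }\lambda\ne0 .
\end{equation}
Since $\delta|\lambda|=\lambda\cdot u=\tr(\rho_0-\br)\Lambda$, inequality \eqref{gap} gives
\begin{equation}\label{lam}
|\lambda|\le n/\delta .
\end{equation}
For any $x'\in\mathbb R^K$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{half}
\lambda\cdot(x'-x(\br))\ge|\lambda|\,(\delta-|x'-a|).
\end{equation}
Finally, any distribution $\nu'$ on $\orb$ with average statistics $x'$ satisfies
\begin{equation}\label{pyth}
\KL(\nu'\|\mu)=\KL(\nu'\|\nu_\Lambda)+\KL(\nu_\Lambda\|\mu)+\lambda\cdot(x'-x(\br)).
\end{equation}
Together with \eqref{half}, this proves the characterization of $\nu^\delta$ stated above \eqref{dual}.

\subsection*{Derivation of (\ref{var}) and (\ref{tail})}

Invariance under diagonal unitaries and $\sum_i\xi_i=1$ imply
\begin{equation}\label{exact}
\Var(\tr\rho B)=\sum_{i\ne j}|B_{ij}|^2\,\E|\rho_{ij}|^2+\sum_{i<j}c_{ij}(B_{ii}-B_{jj})^2 .
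\end{equation}
Positivity of $\rho$ and \eqref{neg} give $\E|\rho_{ij}|^2\le\E\xi_i\xi_j\le m_im_j$. By \eqref{mom}, the second sum is at most $2\sum_im_i^2B_{ii}^2$. Hence
\begin{equation}\label{v2}
\Var(\tr\rho B)\le2\tr(\br B\br B).
\end{equation}
Alternatively, shift $B$ so that $\|B\|=\Delta/2$. In the first sum, the terms containing the index $1$ contribute at most $\frac12\Delta^2m_1\max_{i>1}m_i$, and the others at most $\frac14\Delta^2\sum_{i>1}m_i^2$. The second sum is at most $\Delta^2\sum_{j>1}\Var\xi_j$. For any labelling of the basis, we thus have
\begin{equation}\label{v3}
\Var(\tr\rho B)\le\Delta^2\Big(\tfrac12m_1\max_{i>1}m_i+\tfrac54\sum_{i>1}m_i^2\Big).
\end{equation}
This proves \eqref{var}.

For the lower bound, order the $m_i$ decreasingly and take $B=\frac12\sum_k(|2k-1\rangle\langle2k|+\mathrm{h.c.})$, which has $\Delta=1$. For pure states, \eqref{exact} and \eqref{mom} give a variance of at least $0.15\sum_km_{2k-1}m_{2k}$. This is at least $v/20$, because $v\le3\sum_km_{2k-1}m_{2k}$.

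Next we control the mean state of $\nu_{\Lambda+\tau B}$. By unitary covariance, its eigenvalues $m_i(\tau)$ depend only on the eigenvalues of $\Lambda+\tau B$. By Weyl's inequalities, the ordered eigenvalues of $\Lambda+\tau B$ and of $\Lambda$ differ by a vector $b$ with $|b_i-b_j|\le|\tau|\Delta$. Along the straight line between the two diagonal matrices, the derivative of $m_i$ is
\[
\sum_j\Cov(\xi_i,\xi_j)b_j=\sum_{j\ne i}c_{ij}(b_i-b_j).
\]
By \eqref{neg} and \eqref{mom}, its modulus is at most $|\tau|\Delta m_i^2$. With a suitable labelling, we conclude that
\begin{equation}\label{lip}
|1/m_i(\tau)-1/m_i|\le|\tau|\Delta\qquad\text{for all }i .
\end{equation}
Let $|\tau|\Delta m_2\le1/2$. For $i>1$ we then have $m_i-|\tau|\Delta m_i^2\le m_i(\tau)\le2m_i$, and by normalization $m_1(\tau)\le m_1+|\tau|\Delta\sum_{i>1}m_i^2$. Inserting these bounds in \eqref{v3} shows that the variance under $\nu_{\Lambda+\tau B}$ is at most $6v\Delta^2$. This variance is the second derivative of $F(\Lambda+\tau B)$, so
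\begin{equation}\label{mgf}
\ln\E\,e^{\tau\tr(\rho-\br)B}\le3v\Delta^2\tau^2\qquad\text{for }|\tau|\le1/(2\Delta m_2).
\end{equation}
Markov's inequality with $|\tau|\Delta=\min(\varepsilon/6v,\,1/2m_2)$ yields \eqref{tail}.

We record one more consequence of \eqref{v2}. Let $\phi$ be any vector with $\langle\phi|\br|\phi\rangle\le1$, and let $f(\tau)$ be the mean of $\langle\phi|\rho|\phi\rangle$ under $\nu_{\Lambda+\tau|\phi\rangle\langle\phi|}$. Then $f'\le2f^2$, so that $f(\tau)\le1/(1-2\tau)$ for $0\le\tau<1/2$. Integrating up to $\tau=1/4$ gives
\begin{equation}\label{rank1}
\E\,e^{\langle\phi|\rho|\phi\rangle/4}\le\sqrt2 .
\end{equation}

\subsection*{The probability of being close to the mean}

Assume that $K\le D$, that $m_1\le\alpha$, and that $m_i\le\beta$ for $i>1$, where $\alpha\ge\beta\ge1/D$. Put
\begin{equation}
L:=K\ln D,\qquad s^2:=2^{24}K^3L^2\alpha\beta .
\end{equation}
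Split $y:=x(\rho)-x(\br)=y^{\rm d}+w$ into the diagonal and off-diagonal contributions
\[
y^{\rm d}_k:=\sum_i(A_k)_{ii}(\xi_i-m_i),\qquad w_k:=\sum_{i\ne j}(A_k)_{ji}\,\rho_{ij}.
\]
Both vectors have length at most $2\sqrt K$. We prove that
\begin{equation}\label{ball}
\nu_\Lambda\big(|y^{\rm d}|\le2\sqrt KD^{-7},\ |w|\le s/2\big)\ge e^{-16L}.
\end{equation}
A related question, whether Gaussian quadratic forms can attain their means simultaneously, was treated by Fourier analysis in \cite{BR}. We instead integrate by parts, using a regularized inverse Gram matrix as in Malliavin calculus.

\emph{Step 1: the diagonal part.} The vector $y^{\rm d}$ is centred and has a log-concave density $f$ on a subspace of dimension $k\le K$. For $0<\vartheta\le1$, (F4) gives $f(\vartheta y)\ge f(y)^\vartheta f(0)^{1-\vartheta}\ge e^{-k}f(y)$. The support of $f$, shrunk by the factor $\vartheta$, therefore has probability at least $(\vartheta/e)^K$. Taking $\vartheta=D^{-7}$, we see that the first event in \eqref{ball} has probability at least $e^{-9L}$.

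Let $\nu'$ be $\nu_\Lambda$ conditioned on this event. It is still invariant under diagonal unitaries. For $\kappa>0$, define
\[
Q_\kappa:=e^{\Phi(\kappa)-\kappa|w|^2/2}\,\nu',\qquad
\Phi(\kappa):=-\ln\E_{\nu'}e^{-\kappa|w|^2/2},
\]
and write $\E_\kappa$ for the expectation under $Q_\kappa$. Then $\Phi(0)=0$, $\Phi'=\frac12\E_\kappa|w|^2$, and the density of $Q_\kappa$ with respect to $\nu_\Lambda$ is at most $e^{9L+\Phi}$.

\emph{Step 2: integration by parts.} Let $\partial_i$ be the derivative with respect to the phase of $|i\rangle$, so that $\partial_i\rho_{jl}=\mathrm i(\delta_{ij}-\delta_{il})\rho_{jl}$. Then $\E_{\nu'}\partial_if=0$ for every smooth $f$, and
\[
\sum_i\partial_i^2w=-2w .
\]
Define the real matrices $J_{ki}:=\partial_iw_k$ and $(M_k)_{ij}:=\partial_i\partial_jw_k$, and put
\[
h:=\max_k\|M_k\|,\quad \Gamma:=JJ^T,\quad R:=(\Gamma+2/\kappa)^{-1},\quad X:=J^TRw .
\]
Using $\partial_iR=-R(\partial_i\Gamma)R$, we find
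\begin{align*}
\sum_i\partial_iX_i&=-2\,w\cdot Rw+\tr(R\Gamma)-\mathcal E,\\
\mathcal E&:=\sum_k(RJM_kX)_k+\sum_k(Rw)_k\tr(M_kJ^TRJ).
\end{align*}
We have $\|R\|\le\kappa/2$ and $\|RJ\|^2=\|R\Gamma R\|\le\kappa/8$. Moreover, $J^TRJ\ge0$ has trace $\tr(R\Gamma)\le K$. Hence
\[
|\mathcal E|\le\tfrac18\kappa Kh|w|+\tfrac12\kappa K^{3/2}h|w|\le\kappa K^{3/2}h|w| .
\]
The identity $\sum_i\E_{\nu'}\partial_i(e^{-\kappa|w|^2/2}X_i)=0$ reads $\E_\kappa\sum_i\partial_iX_i=\kappa\,\E_\kappa\,w\cdot\Gamma Rw$. The regularization was chosen so that
\[
\kappa\,w\cdot\Gamma Rw+2\,w\cdot Rw=\kappa|w|^2 .
\]
Consequently $\E_\kappa|w|^2\le K/\kappa+K^{3/2}\E_\kappa(h|w|)$. The inequality $2K^{3/2}h|w|\le K^3h^2+|w|^2$ then gives
\begin{equation}\label{ward}
\E_\kappa|w|^2\le2K/\kappa+K^3\,\E_\kappa h^2 .
\end{equation}
No lower bound on $\Gamma$ has been used. This is why the observables need not satisfy any non-degeneracy condition.

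\emph{Step 3: the Hessians.} Put $|\phi_{ki}\rangle:=\sum_{j\ne i}(A_k)_{ji}|j\rangle$, a vector of norm at most one that is orthogonal to $|i\rangle$. Let $Y$ be the largest of the $(K+1)D$ variables
\[
\frac{\xi_1}{\alpha},\qquad
\frac{\langle\phi_{k1}|\rho|\phi_{k1}\rangle}{\beta},\qquad
\frac{\xi_i}{\beta},\qquad
\frac{\langle\phi_{ki}|\rho|\phi_{ki}\rangle}{\alpha}\qquad(i>1).
\]
Each of them has mean at most one, so \eqref{rank1} gives $\E e^{Y/4}\le\sqrt2(K+1)D\le D^4$.

The entries of $M_k$ are $(M_k)_{ii}=-2\operatorname{Re}\langle i|\rho|\phi_{ki}\rangle$ and, for $i\ne j$, $(M_k)_{ij}=2\operatorname{Re}N_{ij}$, where $N_{ij}:=(A_k)_{ji}\rho_{ij}$ and $N_{ii}:=0$. By the Cauchy--Schwarz inequality, $|(M_k)_{ii}|\le2\sqrt{\alpha\beta}\,Y$. Since $|\rho_{1j}|^2\le\alpha\beta Y^2$, the first row and column of the Hermitian matrix $N$ together have operator norm at most $\sqrt{\alpha\beta}\,Y$. For the remaining block we use Schur's bound $\|A\circ\sigma\|\le\|A\|\max_i\sigma_{ii}$ for the entrywise product with a matrix $\sigma\ge0$. After removal of its diagonal, this block has norm at most $2\beta Y$. Altogether $\|N\|\le3\sqrt{\alpha\beta}\,Y$, and
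\[
h\le8\sqrt{\alpha\beta}\,Y .
\]
The density bound of Step 1 and Markov's inequality give $Q_\kappa(Y/4>13L+\Phi+z)\le e^{-z}$ for $z\ge0$. Therefore $\E_\kappa Y^2\le16(13L+\Phi+2)^2\le16(16L+\Phi)^2$. With \eqref{ward}, we obtain
\begin{equation}\label{boot}
\E_\kappa|w|^2\le2K/\kappa+2^{19}K^3L^2\alpha\beta\qquad\text{whenever }\Phi(\kappa)\le6L .
\end{equation}

\emph{Step 4: integration in $\kappa$.} Let $\kappa_0:=(2^{19}K^3L\alpha\beta)^{-1}$, and note that $\kappa_0\le D^2$. As long as $\kappa\le\kappa_0$ and $\Phi\le6L$, the bounds \eqref{boot} and $|w|^2\le4K$ imply
\[
\Phi(\kappa)\le\int_0^{\kappa_0}\min(2K,K/\kappa')\,d\kappa'+\frac L2
\le K\big(1+\ln(2D^2)\big)+\frac L2\le\frac{11}2L .
\]
By continuity, $\Phi(\kappa_0)\le6L$. Since $K\le\frac32L$, inequality \eqref{boot} gives $\E_{\kappa_0}|w|^2\le2^{21}K^3L^2\alpha\beta=s^2/8$. Hence $Q_{\kappa_0}(|w|\le s/2)\ge1/2$. By the density bound of Step 1, the probability in \eqref{ball} is at least $\frac12e^{-15L}\ge e^{-16L}$.

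\subsection*{Derivation of (\ref{main})}

With $L$ and $s$ as above, the exponent in \eqref{main} equals $20L+4ns^2/\delta^2-\varepsilon^2/(48\beta)$. We may assume that it is negative. Since $1/\beta\le D\le2n$, this implies $K\le D$ and $s^2<\delta^2/96$. Define
\[
\delta':=\sqrt{\delta^2-2s^2}.
\]
Then $\delta'\ge\delta/2$ and $\delta'\ge s\ge1/D$. In this subsection, $\lambda,\Lambda,\br,u$ belong to the tolerance $\delta'$. By \eqref{lam},
\begin{equation}\label{eta}
\eta:=|\lambda|(\delta-\delta')\le\frac{ns^2}{\delta'^2}\le\frac{4ns^2}{\delta^2}<\frac{\varepsilon^2}{48\beta}.
\end{equation}

Choose a basis that diagonalizes $u\cdot A$, labelled so that $m_1$ is largest. By \eqref{kkt}, it also diagonalizes $\Lambda$. In this basis $u\cdot w=\lambda\cdot w=0$. We have $|u|\le2\sqrt K$ and $|\lambda|\le D^3/2$. On the event in \eqref{ball}, it follows that
\[
|y|\le s,\qquad|u\cdot y|\le4KD^{-7}\le s^2/2,\qquad|\lambda\cdot y|\le1 .
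\]
Consequently $|x(\rho)-a|^2=|y-u|^2\le\delta'^2+2s^2=\delta^2$, so that this event is contained in $W_\delta$.

On all of $W_\delta$, inequality \eqref{half} gives $\lambda\cdot y\ge-\eta$. Since $\mu$ is proportional to $e^{-\lambda\cdot y}\nu_\Lambda$, every measurable set $\Omega\subset\orb$ satisfies
\begin{equation}\label{transfer}
\mu_\delta(\Omega)=\frac{\E[e^{-\lambda\cdot y}\,1_{\Omega\cap W_\delta}]}{\E[e^{-\lambda\cdot y}\,1_{W_\delta}]}
\le e^{\eta+16L+1}\,\nu_\Lambda(\Omega).
\end{equation}

It remains to move the centre from $\br$ to $\br^{\,\delta}$. The ensemble $\nu_\Lambda$ is admissible for the tolerance $\delta$, so $\KL(\nu^\delta\|\mu)\le\KL(\nu_\Lambda\|\mu)$. Relations \eqref{pyth} and \eqref{half} then give $\KL(\nu^\delta\|\nu_\Lambda)\le\eta$. The Gibbs variational inequality and \eqref{mgf}, with $v\le m_2\le\beta$, yield
\[
\tau\tr(\br^{\,\delta}-\br)B\le\eta+3\beta\Delta^2\tau^2
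\qquad\text{for }\tau=\pm\frac{\varepsilon}{12\beta\Delta}.
\]
By \eqref{eta}, this means $|\tr(\br^{\,\delta}-\br)B|\le\varepsilon\Delta/2$. The event in \eqref{main} therefore implies $|\tr(\rho-\br)B|>\varepsilon\Delta/2$. By \eqref{tail}, its $\nu_\Lambda$-probability is at most $2e^{-\varepsilon^2/(48\beta)}$. Inserting this in \eqref{transfer} and using $2e\le e^{4L}$ proves \eqref{main}.

\subsection*{Derivation of (\ref{counter})}

Write $\hr=\mathbb C^2\oplus\hr_+\oplus\hr_-\oplus\hr_0$, with $\dim\hr_\pm=k:=d/2-1$ and $\dim\hr_0=D-d$. Let $P_2,P_+,P_-,P_0$ be the corresponding projectors, and let $P:=1-P_0$. The Pauli matrices act on $\mathbb C^2$ and are extended by zero. Define $B:=P_+-P_-$ and
\[
A_1=P_0,\quad A_2=P_2-\tfrac2dP,\quad A_3=\sigma_x,\quad A_4=\sigma_y,\quad A_5=\sigma_z-\tfrac4dB .
\]
We preset $a=0$. This value is attained by a pure state in $P\hr$ with $\langle P_2\rangle=\langle\sigma_z\rangle=2/d$ and $\langle B\rangle=1/2$. The idea is that $A_2,A_3,A_4$ force a qubit of tiny weight to point up or down, and $A_5$ couples this choice to the sign of $\langle B\rangle$.

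\emph{The maximum-entropy state.} Let $0<\delta'\le1/4$ and $\Lambda=-\ell P_0$. As $\ell$ increases from $0$ to $\infty$, the mean weight of $\hr_0$ decreases continuously from at least $1/2$ to $0$. Choose $\ell$ such that it equals $\delta'$. By symmetry,
\[
\br=(1-\delta')\frac Pd+\delta'\frac{P_0}{D-d},\qquad x(\br)=(\delta',0,0,0,0).
\]
Thus \eqref{kkt} holds for the tolerance $\delta'$. Hence $\br=\br^{\,\delta'}$, and $m_1\le1/d$.

\emph{The admissible states.} Under $\mu$, the weight $q:=\langle P_0\rangle$ has a density proportional to $q^{D-d-1}(1-q)^{d-1}$. It is independent of the normalized projection $\phi$ of the state onto $P\hr$, which is uniformly distributed. Put $p:=\langle P_2\rangle_\phi$ and $b:=\langle B\rangle_\phi$. Write the Bloch vector as $\langle\vec\sigma\rangle_\phi=p\,\vec e$ with a unit vector $\vec e$. Then
\[
W_\delta=\{q^2+(1-q)^2\chi\le\delta^2\},\qquad
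\chi:=\Big(p-\frac2d\Big)^2+\Big|p\,\vec e-\frac{4b}d\,\vec e_z\Big|^2 .
\]
If $|b|\le1/4$, then $\chi\ge(p-2/d)^2+\max(p-1/d,0)^2\ge1/(2d^2)$. On $W_\delta$ we have $q\le1/4$, so that $|b|\le1/4$ forces
\[
q^2\le q_1^2:=\delta^2-\frac1{4d^2}.
\]
If the right-hand side is not positive, this event has probability zero. Otherwise, put $q_2^2:=\delta^2-1/(8d^2)$. Then $W_\delta$ contains the event $\{q\le q_2,\ \chi\le1/(8d^2)\}$.

Write $b=(1-p)\zeta$. The variables $p,\vec e,\zeta$ are independent. Here $p$ has the $\mathrm{Beta}(2,2k)$ distribution, $\vec e$ is uniform on the sphere, and $\zeta\in[-1,1]$ has a density proportional to $(1-\zeta^2)^{k-1}$. Suppose that each of $|dp-2|$, $|\vec e-\vec e_z|$, and $|\zeta-1/2|$ is at most $0.01$. Then $p\le0.01$ and $d\sqrt\chi\le0.11<1/\sqrt8$. The first two conditions have a probability bounded below uniformly in $d$. The third has probability at least $0.01\cdot0.73^k$. Hence $\mu(\chi\le1/(8d^2))\ge e^{-C'd}$ for an absolute constant $C'$.

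On $[0,1/4]$, the factor $(1-q)^{d-1}$ lies between $(3/4)^d$ and $1$. Also $(q_1/q_2)^2\le\exp[-1/(8\delta^2d^2)]$ and $D-d\ge D/2$. We conclude that
\[
\mu_\delta(|b|\le1/4)\le e^{C'd}\Big(\frac43\Big)^d\Big(\frac{q_1}{q_2}\Big)^{D-d}
\le\exp\Big[Cd-\frac D{32\,\delta^2d^2}\Big].
\]
On the rest of $W_\delta$, we have $|\langle B\rangle|=(1-q)|b|>3/16$. Finally, consider the unitary that acts as $\sigma_x$ on $\mathbb C^2$, exchanges $\hr_+$ with $\hr_-$, and fixes $\hr_0$. It reverses the signs of $A_4$, $A_5$, and $B$, and fixes the other $A_k$. It therefore preserves $\mu_\delta$, so both signs of $\langle B\rangle$ are equally likely. This proves \eqref{counter}.

The statement about exact constraints in the Discussion follows by restricting $A_2,\dots,A_5$ to $P\hr$, because $\chi=0$ implies $b=\pm1/2$.

\subsection*{Derivation of (\ref{comm})}

We follow the entropy method of Bobkov and G\"otze \cite{BoG}. Haar measure on $\mathrm U(d)$ with the Hilbert--Schmidt metric satisfies $\Ent f^2\le(12/d)\,\E|\nabla f|^2$ \cite{MM}. By tensorization, every smooth function $X$ of the block unitary $U$ obeys
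\[
\Ent e^{\tau X}\le3\tau^2\,\E[\mathcal G(X)e^{\tau X}],\qquad
\mathcal G(X):=\sum_j|\nabla_jX|^2/d_j .
\]
Let $\rho_U:=U\rho U^\dagger$, whose mean is $\rg$. Let $X:=\tr\rho_UB$, with $B$ shifted so that $\|B\|=\Delta/2$. Then
\[
|\nabla_jX|^2=\|P_j[\rho_U,B]P_j\|_2^2\le4p_j\tr(\rho_UBP_jB).
\]
Hence $\mathcal G(X)\le4Y$, where now $Y:=\tr(\rho_UB\rg B)$. The same estimate, applied to $B\rg B$ in place of $B$, gives $\mathcal G(Y)\le\|\rg\|^2\Delta^2Y$.

The function $\varphi(z):=\ln\E e^{zY}$ therefore satisfies $z\varphi'-\varphi\le cz^2\varphi'$ with $c:=3\|\rg\|^2\Delta^2$. Dividing by $z^2$ and integrating gives $\varphi(z)\le2z\,\E Y$ for $0\le cz\le1/2$. The Gibbs variational inequality yields
\[
\Ent e^{\tau X}\le12\tau^2\,\E[Ye^{\tau X}]
\le\tfrac12\Ent e^{\tau X}+\tfrac12\varphi(24\tau^2)\,\E e^{\tau X}.
\]
For $|\tau|\le1/(12\|\rg\|\Delta)$, it follows that $\Ent e^{\tau X}\le48\tau^2\,\E Y\,\E e^{\tau X}$. Integrating in $\tau$ and using $\E Y\le\frac14\Delta^2\tr\rg^2$, we obtain
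\[
\ln\E e^{\tau(X-\E X)}\le12\tau^2\Delta^2\tr\rg^2 .
\]
Markov's inequality now gives \eqref{comm}.

\begin{thebibliography}{99}
\bibitem{BG} C. Bartsch and J. Gemmer, Phys. Rev. Lett. \textbf{102}, 110403 (2009).
\bibitem{Balz} B. N. Balz, J. Richter, J. Gemmer, R. Steinigeweg, and P. Reimann, \emph{Dynamical typicality for initial states with a preset measurement statistics of several commuting observables}, arXiv:1904.03105.
\bibitem{MGE} M. P. M\"uller, D. Gross, and J. Eisert, Commun. Math. Phys. \textbf{303}, 785 (2011).
\bibitem{Rei18} P. Reimann, Phys. Rev. E \textbf{97}, 062129 (2018).
\bibitem{RG} P. Reimann and J. Gemmer, Physica A \textbf{552}, 121840 (2020).
\bibitem{TTV} S. Teufel, R. Tumulka, and C. Vogel, \emph{Canonical typicality for other ensembles than micro-canonical}, arXiv:2307.15624.
\bibitem{LMV} J. Leake, C. S. McSwiggen, and N. K. Vishnoi, \emph{Sampling matrices from Harish-Chandra--Itzykson--Zuber densities with applications to quantum inference and differential privacy}, arXiv:2011.05417, Sec.~2.
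\bibitem{SWM} C. Shakeshaft, C. D. White, and H. J. D. Miller, \emph{Maximum-entropy ensemble of quantum subsystems with a fixed average state}, arXiv:2610.39712.
\bibitem{VVBM} R. O. Vallejos, I. Veeren, F. Brito, and F. de Melo, \emph{Boltzmann counting in Hilbert space}, arXiv:2608.20136.
\bibitem{WWB} C. D. White, M. Winer, and N. Bernstein, \emph{Eigenstate condensation in quantum systems with finite-dimensional Hilbert spaces}, arXiv:2601.18869.
\bibitem{Bar} Yu. Baryshnikov, Probab. Theory Relat. Fields \textbf{119}, 256 (2001).
\bibitem{KR} S. Karlin and Y. Rinott, J. Multivariate Anal. \textbf{10}, 467 (1980).
\bibitem{BP} R. E. Barlow and F. Proschan, \emph{Statistical Theory of Reliability and Life Testing} (Holt, Rinehart and Winston, 1975), Chap.~4.
\bibitem{Fra} M. Fradelizi, Arch. Math. \textbf{69}, 515 (1997).
\bibitem{KV} A. T. Kalai and S. Vempala, Math. Oper. Res. \textbf{31}, 253 (2006).
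\bibitem{BR} A. Barvinok and M. Rudelson, \emph{When a system of real quadratic equations has a solution}, arXiv:2106.08119.
\bibitem{BoG} S. G. Bobkov and F. G\"otze, J. Funct. Anal. \textbf{163}, 1 (1999).
\bibitem{MM} E. S. Meckes and M. W. Meckes, Electron. Commun. Probab. \textbf{18}, no.~78 (2013).
\end{thebibliography}

\end{document}
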